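\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Colourful matchings by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $2n$ players are paired up in each of $k$ rounds of a tournament, and no two of them meet twice. A broadcaster would like to show $a_i$ games from round $i$, for every $i$, without showing any player twice. When can this be done?

Arman, R\"odl and Sales solved an asymptotic version of this problem for sequences whose terms are all small or all large, using nearly perfect matchings in hypergraphs and necklace splitting. We give a short proof of their theorem by elementary counting. It uses no probability and no outside results, and it needs no assumption on the individual terms.
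\end{abstract}

\maketitle

\section{Introduction}

This note concerns a question of Arman, R\"odl and Sales~\cite{ARS}. Throughout, disjoint matchings are matchings with no common edge.

\begin{question}\label{question:main}
Which sequences $a_1,\ldots,a_k$ have the property that, whenever $M_1,\ldots,M_k$ are disjoint perfect matchings of $K_{2n}$, some matching contains at least $a_i$ edges of $M_i$ for every $i$?
\end{question}

When all $a_i$ equal $1$ the question asks for a rainbow matching, and for bipartite graphs this is the setting of the Ryser--Brualdi--Stein conjecture. Woolbright~\cite{W} and Brouwer, de Vries and Wieringa~\cite{BVW} showed that every decomposition of $K_{n,n}$ into perfect matchings has a rainbow matching with at least $n-\sqrt n$ edges. Montgomery~\cite{Mont} obtained $n-1$ edges for large $n$.

For general sequences, the authors of~\cite{ARS} relaxed Question~\ref{question:main} by allowing a few spare matchings.

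\begin{definition}\label{def:happy}
A sequence of integers $a_1,\ldots,a_k$ is \emph{$(\varepsilon,n)$-happy} if some integer $\ell$ with $k\leq \ell\leq(1+\varepsilon)k$ has the following property. From every family of $\ell$ disjoint perfect matchings of $K_{2n}$ one can select distinct members $M_1,\ldots,M_k$ so that some matching $M$ satisfies $|M\cap M_i|\geq a_i$ for $i=1,\ldots,k$.
\end{definition}

Their main result is the following.

\begin{theorem}[{\cite[Theorem 1.3]{ARS}}]\label{thm:ARS}
Let $\varepsilon\in(0,1)$ and let $n$ be sufficiently large in terms of $\varepsilon$. A sequence of positive integers $a_1,\ldots,a_k$ with $\sum a_i<(1-\varepsilon)n$ is $(\varepsilon,n)$-happy provided that either
\begin{itemize}
\item[(i)] every term is at most $n^{1-\varepsilon}$, or
\item[(ii)] every term is at least $n^{\varepsilon}$.
\end{itemize}
\end{theorem}

In~\cite{ARS}, case (i) is derived from the theorem of Alon, Kim and Spencer~\cite{AKS} on nearly perfect matchings in hypergraphs. Case (ii) is then reduced to case (i) by repeated use of Alon's necklace theorem~\cite{Alon}. We give a direct proof of the following statement, which contains both cases.

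\begin{theorem}\label{thm:main}
Let $\varepsilon\in(0,1)$ and $n\geq 169\lceil 2/\varepsilon\rceil^6$. Then every sequence of positive integers $a_1,\ldots,a_k$ with $\sum a_i\leq(1-\varepsilon)n$ is $(\varepsilon,n)$-happy.
\end{theorem}

The whole proof consists of Lemma~\ref{lemma:main} and the short deduction in Section~\ref{section:main}.

That (i) and (ii) can be dropped was suggested at the end of~\cite{ARS}, and for large $n$ it already follows from later work. Munh\'a Correia, Pokrovskiy and Sudakov~\cite{MPS} proved that, for large $m$, any $m$ matchings of size at least $m+20m^{15/16}$, not necessarily disjoint, have a rainbow matching of size $m$. Repeating each $M_i$ exactly $a_i$ times, one answers Question~\ref{question:main} positively when $\sum a_i\leq n-20n^{15/16}$. This is the simplest earlier route to Theorem~\ref{thm:ARS} that we know. The proof in~\cite{MPS} builds a hierarchy of vertices, each reached by many disjoint rainbow alternating paths, and splices such paths across the levels. This gives an almost full rainbow matching, which is completed inside a random set of vertices.

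Our contribution is a simpler argument. We keep just one matching for each vertex that can be left uncovered, change it by one edge at a time, and discard the few vertices at which the change fails. Several of the ideas are old. Part (a) of Lemma~\ref{lemma:main} is the short augmenting path argument of Hopcroft and Karp~\cite{HK}. In part (b), the growing sets of vertices come from the bipartite proofs in~\cite{BVW,W}. Choosing an unused colour with few forbidden edges by averaging is a device that Gy\'arf\'as and S\'ark\"ozy~\cite{GS} used for partial transversals without short cycles. Results close to part (b), on rainbow matchings in non-bipartite graphs, appear in~\cite{AC,GS} and especially in the work of Keevash and Yepremyan~\cite{KY}. The latter also lose only a bounded number of colours, under a restriction on edge multiplicities.

Although this is not needed for Theorem~\ref{thm:ARS}, the same lemma can be combined with the sampling trick of~\cite{MPS} to dispense with the spare matchings. In Section~\ref{section:exact} we do this and lower the exponent $15/16$ for Question~\ref{question:main} to $4/5$.

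\begin{theorem}\label{thm:exact}
Let $n$ be sufficiently large and let $a_1,\ldots,a_k$ be non-negative integers with $\sum a_i\leq n-12n^{4/5}$. Then for any disjoint perfect matchings $M_1,\ldots,M_k$ of $K_{2n}$, some matching $M$ satisfies $|M\cap M_i|=a_i$ for $i=1,\ldots,k$.
\end{theorem}

\section{Preliminaries}\label{section:prelim}

We write $[k]=\{1,\ldots,k\}$. A matching \emph{covers} the endpoints of its edges and \emph{misses} all other vertices.

Both theorems rest on the next lemma. Its proof shows that a largest matching which exceeds none of the given quotas almost meets all of them.

\begin{lemma}\label{lemma:main}
Let $n,t\geq 1$ and $b_1,\ldots,b_\ell\geq 0$ be integers. Let $M_1,\ldots,M_\ell$ be disjoint matchings in $K_{2n}$, each with at least $b_1+\cdots+b_\ell+n/t$ edges. Then there is a matching $M\subseteq\bigcup M_i$ whose deficits $d_i=b_i-|M\cap M_i|$ satisfy:
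\begin{itemize}
\item[(a)] $0\leq d_i<t$ for all $i\in[\ell]$;
\item[(b)] $d_i>0$ for fewer than $12t^2$ indices $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Give the edges of $M_i$ colour $i$. The matchings are disjoint, so no edge has two colours. Call a matching $N\subseteq\bigcup M_i$ \emph{admissible} if $|N\cap M_i|\leq b_i$ for all $i$, and \emph{optimal} if it is an admissible matching of maximum size. Let $M$ be optimal. Then all $d_i\geq0$, and since $|M|\leq b_1+\cdots+b_\ell$,
\begin{equation}\label{ineq:gap}
|M_i|-|M|\geq n/t\qquad\text{for all } i\in[\ell].
\end{equation}

{\bf Part (a).} The components of the symmetric difference $M\triangle M_i$ are alternating paths and cycles. By~\eqref{ineq:gap}, at least $n/t$ of them are paths with one more edge in $M_i$ than in $M$. As $|M_i|\leq n$, one such path $P$ has at most $t$ edges in $M_i$. The matching $M\triangle P$ is larger than $M$, and it is admissible if $d_i\geq t$. Hence $d_i<t$.

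\smallskip
{\bf Part (b).} Suppose that the set $D=\{i: d_i>0\}$ has at least $12t^2$ elements. For $j\geq 0$, let $R_j$ be the set of vertices that are missed by at least one optimal matching $N$ with $|N\setminus M|\leq j$. Then $R_0\subseteq R_1\subseteq\cdots$, and $R_0$ consists of the $2n-2|M|>0$ vertices missed by $M$.

\begin{claim}\label{claim:growth}
If $0\leq j<2t$, then $|R_{j+1}|\geq |R_j|+n/t$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:growth}]
For each $x\in R_j$, fix one optimal matching $N_x$ that misses $x$ and has $|N_x\setminus M|\leq j$. Say that a colour is \emph{blocked at $x$} if it appears on a side of a triangle $xuv$ with $uv\in N_x\setminus M$. At most $3j\leq 6t$ colours are blocked at $x$. By averaging, some colour $i\in D$ is blocked at no more than $2n\cdot 6t/|D|\leq n/t$ vertices. Let $X$ be the set of vertices of $R_j$ that are covered by $M_i$ and at which $i$ is not blocked. Then
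$$|X|\geq |R_j|-(2n-2|M_i|)-n/t.$$

Let $x\in X$ and let $xy$ be the edge of colour $i$ at $x$. Since $i$ is not blocked at $x$, no edge of $N_x\setminus M$ has colour $i$, and so
$$|N_x\cap M_i|\leq|M\cap M_i|<b_i.$$
It follows that $y$ lies in an edge $yz$ of $N_x$, for otherwise $N_x\cup\{xy\}$ would be a larger admissible matching. Moreover $yz\in M$, for otherwise the triangle $xyz$ would block $i$ at $x$. Replacing $yz$ by $xy$ in $N_x$ gives an optimal matching that misses $z$ and has at most $j+1$ edges outside $M$. Since $M$ covers $z$, we have $z\in R_{j+1}\setminus R_0$.

The map $x\mapsto z$ is injective, because $y$ is the partner of $z$ in $M$ and $x$ is the partner of $y$ in $M_i$. Therefore, by~\eqref{ineq:gap},
\[
|R_{j+1}|\geq |R_0|+|X|\geq |R_j|+2(|M_i|-|M|)-n/t\geq |R_j|+n/t.\qedhere
\]
\end{proof}

The claim gives $|R_{2t}|\geq|R_0|+2n>2n$, but there are only $2n$ vertices. This contradiction proves (b).
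\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{section:main}

\subsection{Choice of constants}
Let $t=\lceil 2/\varepsilon\rceil$ and $s=12t^2$. Then $\varepsilon\geq 2/t$ and $\sqrt n\geq 13t^3$, so
\begin{equation}\label{ineq:constants}
\sum_{i=1}^k a_i\leq n-\frac{2n}{t},\qquad (t+s)\sqrt n\leq \frac nt,\qquad s\leq\varepsilon\sqrt n.
\end{equation}
By the first two inequalities, Lemma~\ref{lemma:main} applies to disjoint perfect matchings whenever $\sum b_i\leq \sum a_i+(t+s)\sqrt n$.

\subsection{Proof plan}
We ask the lemma for slightly more than we need. Raising a quota by $t$ protects it by part (a), and we can afford to do this for $\sqrt n$ quotas. By part (b), $s$ spare matchings are enough to replace all the others that fall short.

\subsection{Formal proof}
We distinguish two cases according to the length of the sequence.

\smallskip
{\bf Case 1: $k\leq\sqrt n$.} Take $\ell=k$. Given disjoint perfect matchings $M_1,\ldots,M_k$, apply Lemma~\ref{lemma:main} with $b_i=a_i+t$. By part (a), the resulting matching has $|M\cap M_i|\geq a_i$ for all $i\in[k]$.

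\smallskip
{\bf Case 2: $k>\sqrt n$.} Take $\ell=k+s$, which is at most $(1+\varepsilon)k$ by~\eqref{ineq:constants}. Let disjoint perfect matchings $M_1,\ldots,M_\ell$ be given. Call an index $i\in[k]$ \emph{large} if $a_i>\sqrt n$ and \emph{small} otherwise, and call the indices $k+1,\ldots,k+s$ \emph{spare}. Set
$$
b_i=\begin{cases}
a_i+t & \text{if $i$ is large},\\
a_i & \text{if $i$ is small},\\
\lfloor\sqrt n\rfloor & \text{if $i$ is spare}.
\end{cases}
$$
At most $\sqrt n$ indices are large, so $\sum b_i\leq\sum a_i+(t+s)\sqrt n$. Let $M$ be the matching given by Lemma~\ref{lemma:main}.

By part (a), $|M\cap M_i|\geq a_i$ for every large $i$. Suppose that this inequality fails for exactly $f$ small indices. By part (b), at most $s-f$ spare indices have a positive deficit. So at least $f$ of the spare matchings share $\lfloor\sqrt n\rfloor$ edges with $M$, and $\lfloor\sqrt n\rfloor\geq a_i$ for every small $i$. Putting $f$ of them in place of the $f$ failing matchings gives the selection required by Definition~\ref{def:happy}.

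This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:ARS}.\qed

\section{Proof of Theorem~\ref{thm:exact}}\label{section:exact}

Following~\cite{MPS}, we set aside a random set of vertices in which to make up the deficits. We use Chernoff's bound~\cite[Corollary 2.3]{JLR}: a binomial random variable $Y$ with mean $\mu$ satisfies $\mathbb{P}(|Y-\mu|\geq\delta\mu)\leq 2e^{-\delta^2\mu/3}$ for $0<\delta\leq1$.

Let $t=\lceil n^{1/5}\rceil$, and put each vertex into a set $S$ independently with probability $5n^{-1/5}$. Then $|S|$ is binomial with mean $10n^{4/5}$, and the number of edges of $M_i$ inside $S$ is binomial with mean $25n^{3/5}$. Disjointness gives $k<2n$. So for large $n$, Chernoff's bound with $\delta=1/50$ and the union bound yield a set $S$ that has at most $11n^{4/5}$ vertices and contains at least $24t^3$ edges of every $M_i$.

The edges of $M_i$ that avoid $S$ form a matching $M_i'$ with
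$$|M_i'|\geq n-11n^{4/5}\geq a_1+\cdots+a_k+n/t.$$
Apply Lemma~\ref{lemma:main} to $M_1',\ldots,M_k'$ with $b_i=a_i$. We obtain a matching that avoids $S$ and whose deficits sum to less than $12t^3$. Now add the missing edges one at a time, choosing them inside $S$. At each step the edges already added cover fewer than $24t^3$ vertices of $S$, so some edge of the required colour is still available. The final matching has exactly $a_i$ edges of each $M_i$.\qed

\section{Concluding remarks}

Case (ii) of Theorem~\ref{thm:ARS} needs only part (a) of Lemma~\ref{lemma:main}. Indeed, there $k\leq n^{1-\varepsilon}$, so $kt\leq n/t$ for large $n$, and every quota can be raised by $t$ as in Case~1. The same is true of~\cite[Corollary 5.1]{ARS}, from which that paper derives its result on hypertrees in Steiner triple systems.

The proof of Lemma~\ref{lemma:main} uses both the disjointness of the matchings and the bound on the number of vertices. It therefore does not recover the theorem of~\cite{MPS} in its full generality.

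Finally, we do not expect the error term in Theorem~\ref{thm:exact} to be sharp. When the union of the matchings is bipartite, the results of~\cite{MPS} give $O(n^{3/4})$, and Anastos, Fabian, M\"uyesser and Szab\'o~\cite{AFMS} conjecture that $\sum a_i\leq n-1$ is enough. Boyadzhiyska, Christoph and Szab\'o~\cite{BCS} proved this for $k=3$.

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, \emph{Splitting necklaces}, Adv. Math. \textbf{63} (1987), 247--253.

\bibitem{AKS} N. Alon, J.-H. Kim and J. Spencer, \emph{Nearly perfect matchings in regular simple hypergraphs}, Israel J. Math. \textbf{100} (1997), 171--187.

\bibitem{AFMS} M. Anastos, D. Fabian, A. M\"uyesser and T. Szab\'o, \emph{Splitting matchings and the Ryser--Brualdi--Stein conjecture for multisets}, arXiv:2212.03100.

\bibitem{AC} R. P. Anstee and L. Caccetta, \emph{Orthogonal matchings}, Discrete Math. \textbf{179} (1998), 37--47.

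\bibitem{ARS} A. Arman, V. R\"odl and M. T. Sales, \emph{Colourful matchings}, arXiv:2102.09633.

\bibitem{BCS} S. Boyadzhiyska, M. Christoph and T. Szab\'o, \emph{Almost-perfect colorful matchings in three-edge-colored bipartite graphs}, arXiv:2504.15167.

\bibitem{BVW} A. E. Brouwer, A. J. de Vries and R. M. A. Wieringa, \emph{A lower bound for the length of partial transversals in a Latin square}, Nieuw Arch. Wisk. (3) \textbf{26} (1978), 330--332.

\bibitem{GS} A. Gy\'arf\'as and G. N. S\'ark\"ozy, \emph{Rainbow matchings and partial transversals of Latin squares}, arXiv:1208.5670.

\bibitem{HK} J. E. Hopcroft and R. M. Karp, \emph{An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs}, SIAM J. Comput. \textbf{2} (1973), 225--231.

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random graphs}, Wiley, New York, 2000.

\bibitem{KY} P. Keevash and L. Yepremyan, \emph{Rainbow matchings in properly-coloured multigraphs}, arXiv:1710.03041.

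\bibitem{Mont} R. Montgomery, \emph{A proof of the Ryser--Brualdi--Stein conjecture for large even $n$}, preprint, 2023.

\bibitem{MPS} D. Munh\'a Correia, A. Pokrovskiy and B. Sudakov, \emph{Short proofs of rainbow matching results}, arXiv:2108.07734.

\bibitem{W} D. E. Woolbright, \emph{An $n\times n$ Latin square has a transversal with at least $n-\sqrt n$ distinct symbols}, J. Combin. Theory Ser. A \textbf{24} (1978), 235--237.

\end{thebibliography}

\end{document}
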